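\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\form[1]{\langle #1\rangle}
\newcommand\stl[1]{\| #1 \|_{*}}
\newcommand\opp{^{\mathrm{opp}}}
\newcommand\supp{\operatorname{supp}}
\newcommand\lk{\operatorname{Lk}}
\newcommand\st{\operatorname{St}}
\newcommand\diam{\operatorname{diam}}
\newcommand\gex{{\Gamma^e}}
\newcommand\aga{{A(\Gamma)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Subwords and acylindricity]{Subwords and the acylindricity of a right-angled Artin group on its extension graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Koberda that the action of a right-angled Artin group on its extension graph is acylindrical. The proof counts the occurrences of one subword in a reduced word, and it assumes only the normal form theorem. Both acylindricity constants are linear.
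\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Let $\Gamma$ be a finite graph with vertex set $V$. Kim and Koberda proved that the right-angled Artin group $\aga$ acts acylindrically on the extension graph $\gex$ \cite[Theorem 30]{KK2014}. Distances in $\gex$ are comparable to star length, so the theorem amounts to the following: if $w$ has large star length, then there are boundedly many $g$ for which both $g$ and $w^{-1}gw$ have small star length. The difficulty is that an element of small star length can be an arbitrarily long word.

In this article we treat the question as one about occurrences of a subword. Cut $w$ into three pieces, $w=amb$. If $g$ and $h=w^{-1}g^{-1}w$ have small star length, then the cancellation in $gwh$ never reaches $m$, and
\[w=(ga)\cdot m\cdot(bh)\]
is another reduced factorization of $w$. So $g$ is determined by an occurrence of $m$ near the beginning of $w$. If $m$ has star length at least three, then its occurrences are linearly ordered, and at most $k|V|+1$ of them start within star length $k$ of the beginning. Both facts can be read off by looking at two non-commuting generators at a time.

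\subsection{Summary of results}
The main result is Theorem~\ref{thm:acyl}, and the count just described is Lemma~\ref{lem:count}. Table~\ref{table:const} compares the constants with earlier ones, in the notation of Definition~\ref{defn:acyl}.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
{\bf Source} & {\bf Distance $R$} & {\bf Cardinality $N$}\\ \hline
Kim--Koberda \cite{KK2014} & $D(2r+4D+7)$ & $(|V|\,4^{|V|})^{r+2D+1}$\\ \hline
Lee--Lee \cite{LL} & $D(2|V|+7)(r+1)+10D$ & $2(|V|-2)r-1$\\ \hline
Theorem~\ref{thm:acyl} & $D(2r+10)$ & $2|V|(r+2)+1$\\ \hline
\end{tabular}
\medskip
\caption{Constants for pairs of vertices, when $\gex$ is connected and unbounded. Here $D=\diam\Gamma$.}\label{table:const}
\end{center}
\end{table}

The original proof studies maximal cancellation sequences by means of dual van Kampen diagrams. The theorem also follows from the work of Behrstock, Hagen and Sisto on hierarchically hyperbolic spaces \cite[Corollary 14.5]{BHS}, and from that of Valiunas on quasi-median graphs \cite{Valiunas}. Both of these apply to many more groups, and both first develop the geometry of a contact graph. Lee and Lee \cite{LL} obtained the first linear bound on $N$, using the lattice of prefixes, cyclic conjugations and a uniqueness theorem for quasi-roots. They also show that the elements being counted lie in a cyclic group, which we do not reprove. None of these tools is needed here, nor is the hyperbolicity of $\gex$.

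Sections~\ref{s:prelim} and~\ref{s:comb} contain definitions and known elementary facts, with proofs included for completeness. The new argument is in Section~\ref{s:acyl}.

\section{Preliminaries}\label{s:prelim}
\subsection{Graphs and groups}
Throughout, $\Gamma$ is a finite simplicial graph with vertex set $V\neq\varnothing$. We write $\lk(v)$ for the set of neighbors of $v$, and $\st(v)=\lk(v)\cup\{v\}$. The graph $\Gamma\opp$ has vertex set $V$, and its edges are the pairs of distinct vertices that are not adjacent in $\Gamma$. Put
\[\aga=\form{V\mid uv=vu\text{ whenever }u\in\lk(v)},\qquad Z_v=\form{\st(v)}\le\aga.\]
An element of some $Z_v$ is a \emph{star-word}. The \emph{star length} $\stl g$ is the least number of star-words whose product is $g$. It is subadditive, and $\stl{g^{-1}}=\stl g$.

\subsection{Metrics on the extension graph}\label{ss:ext}
The vertices of $\gex$ are the elements $v^g=g^{-1}vg$ with $v\in V$ and $g\in\aga$, and its edges join distinct commuting elements \cite{KK2013}. The group acts on the right by conjugation, and $\Gamma^g$ is the image of $\Gamma\subseteq\gex$ under $g$. By abelianizing, one sees that distinct elements of $V$ are not conjugate.

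If $\Gamma$ is connected, we let $d$ be the graph metric on $\gex$ and put $D=\max(1,\diam\Gamma)$. If $\Gamma$ is disconnected, we follow \cite{KK2014} and let $d$ be the \emph{covering distance}. This is the graph metric obtained by joining two distinct vertices whenever they lie in a common $\Gamma^g$. In this case we put $D=1$.

\section{Words in right-angled Artin groups}\label{s:comb}
\subsection{Reduced words and prefixes}
We call $v$ and $v^{-1}$ the \emph{$v$-letters}. A word is \emph{reduced} if it is a shortest word for the element $g$ that it represents, and its length is then denoted by $|g|$. A \emph{cancelling pair} in a word consists of two mutually inverse $v$-letters such that all letters between them lie in $\lk(v)^{\pm1}$. Deleting such a pair does not change the element. A \emph{swap} exchanges a $u$-letter with a $v$-letter next to it, where $u\in\lk(v)$. We use the standard normal form theorem.

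\begin{thm}[\cite{Green,HM}]\label{thm:nf}
Every word that is not reduced contains a cancelling pair. Any two reduced words for the same element differ by a sequence of swaps.
\end{thm}

As in \cite{KK2014}, we write $g\sim(g_1,\ldots,g_k)$, and call the sequence \emph{reduced}, if $g=g_1\cdots g_k$ and $|g|=\sum_i|g_i|$. In this case $g_1$ is a \emph{prefix} of $g$.

Let $|g|_v$ be the number of $v$-letters in a reduced word for $g$, and let $\supp(g)=\{v:|g|_v>0\}$. Note that $g\in Z_v$ if and only if $\supp(g)\subseteq\st(v)$. For an edge $\{u,v\}$ of $\Gamma\opp$, let $\pi_{uv}(g)$ be the word obtained from a reduced word for $g$ by erasing all but the $u$-letters and $v$-letters. We do \emph{not} freely reduce this word. Swaps affect neither $|g|_v$ nor $\pi_{uv}(g)$, so both are well defined, and $\pi_{uv}$ takes reduced products to concatenations.

Suppose that some letters of a word are marked, and that the marks travel with the letters under swaps. Then the element spelled by the marked letters never changes. We will use this observation twice.

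\begin{lem}\label{lem:prefix}
Let $p$ and $q$ be prefixes of $w$.
\begin{enumerate}
\item If $|p|_v=|q|_v$ for all $v\in V$, then $p=q$.
\item If $\{u,v\}$ is an edge of $\Gamma\opp$ and $|p|_u<|q|_u$, then $\pi_{uv}(p)$ is a proper initial segment of $\pi_{uv}(q)$. In particular, $|p|_v\le|q|_v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a reduced word for $w$, mark the first $|p|_v$ of the $v$-letters, for each $v$. Swaps respect this rule, so the marked letters spell the same element in every reduced word for $w$. This element is $p$ for one such word and $q$ for another.

(2) Both words are initial segments of $\pi_{uv}(w)$, and the second has more $u$-letters.
\end{proof}

\subsection{Star length}
The next two lemmas are essentially contained in \cite[Lemmas 19, 20 and 34]{KK2014}.

\begin{lem}\label{lem:star}
Let $a,g,m,y\in\aga$.
\begin{enumerate}
\item If $\stl g\le k$, then $g\sim(s_1,\ldots,s_k)$ for some possibly trivial star-words $s_i$.
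\item If $c$ is a prefix of $g$, then $\stl c\le\stl g$.
\item Suppose $\stl a\ge\stl g+2$. If $(a,y)$ is reduced, then so is $(ga,y)$. If $(y,a)$ is reduced, then so is $(y,ag)$.
\item If $\stl m\ge3$, then $\supp(m)$ lies in no star and spans a connected subgraph of $\Gamma\opp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $g$ as a concatenation of $k$ words, each using the letters of one star, and delete cancelling pairs until none is left.

(2) Mark the letters of $c$ in a reduced word for $g$, and swap to a word as in (1) with $k=\stl g$. The marked letters now spell $c$ as a product of $k$ star-words.

(3) Choose $c$ of maximal length such that $g\sim(g',c^{-1})$ and $a\sim(c,a')$. Then $(g',a')$ is reduced, since a cancelling pair would allow us to lengthen $c$. The sequence $(a',y)$ is also reduced. So a cancelling pair in $g'\cdot a'\cdot y$ would enclose all of $a'$, and $a'$ would be a star-word. But $c$ is a prefix of $g^{-1}$, so $\stl{a'}\ge\stl a-\stl c\ge2$ by (2). The second statement follows by taking inverses.

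(4) If $\supp(m)$ lies in a star, then $\stl m\le 1$. If it is disconnected in $\Gamma\opp$, then it splits into two nonempty sets, each contained in the link of every vertex of the other. Sorting the letters accordingly gives $\stl m\le2$.
\end{proof}

\begin{lem}\label{lem:qi}
For $u,v\in V$ and $g\in\aga$, we have
\[\stl g-1\le d(u,v^g)\le D(\stl g+1).\]
\end{lem}

\begin{proof}
Write $g=s_k\cdots s_1$ with $k=\stl g$ and $s_i\in Z_{z_i}$. Put $g_i=s_i\cdots s_1$ and $g_0=1$. Then $\Gamma^{g_{i-1}}$ and $\Gamma^{g_i}$ share the vertex $z_i^{g_i}$, and each has diameter at most $D$. This gives the upper bound.

For the lower bound, let $h$ be a shortest element of the coset $Z_vg$. Then $v^g\sim(h^{-1},v,h)$. Indeed, a cancelling pair would include or enclose the middle letter, so a letter in $\st(v)^{\pm1}$ could be swapped to the front of $h$ and removed. In particular $v^g=v$ forces $h=1$, which recovers the fact that the centralizer of $v$ is $Z_v$ \cite{Servatius}. If $v^g$ commutes with $u$, it follows that $\supp(h)\subseteq\supp(v^g)\subseteq\st(u)$, and so $g\in Z_vZ_u$.

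Hence $d(u^x,v^y)=1$ implies $yx^{-1}\in Z_vZ_u$. This also holds for the covering distance, since $u^x=u^f$ and $v^y=v^f$ give $yf^{-1}\in Z_v$ and $fx^{-1}\in Z_u$. Multiplying along a path of length $n\ge1$ from $u$ to $v^g$, we get $g\in Z_{v_n}\cdots Z_{v_0}$, where the $i$-th vertex of the path is conjugate to $v_i\in V$. So $\stl g\le n+1$. Finally, if $u=v^g$, then $u=v$ and $g\in Z_v$.
\end{proof}

\section{Acylindricity of the action}\label{s:acyl}

\begin{defn}\label{defn:acyl}
Let a group $G$ act isometrically on a metric space $(X,d)$, and let $\xi(p,q;r)$ be the set of elements of $G$ that move each of $p,q\in X$ by at most $r$. The action is \emph{acylindrical} if each $r>0$ admits constants $R,N>0$ such that $d(p,q)\ge R$ implies $|\xi(p,q;r)|\le N$.
\end{defn}

We begin by counting the occurrences of a subword.

\begin{lem}\label{lem:count}
Let $w,m\in\aga$ with $\stl m\ge3$, and let $k\ge0$ be an integer. Then the set
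\[P=\{a\in\aga:\stl a\le k\text{ and }w\sim(a,m,b)\text{ for some }b\}\]
has at most $k|V|+1$ elements.
\end{lem}

Informally, the proof shows that sliding $m$ forward in $w$ moves the letters of all its generators at once, and that each slide carries one of them across a boundary between star-words.

\begin{proof}
Put $S=\supp(m)$. By Lemma~\ref{lem:star} (4), the set $S$ lies in no star and is connected in $\Gamma\opp$. We may assume that $P\neq\varnothing$.

\smallskip
\emph{Step 1. If $a,a'\in P$ and $|a|_u<|a'|_u$ for some $u\in V$, then $|a|_v<|a'|_v$ for all $v\in S$.}

First let $v\in S\setminus\st(u)$, and write $\pi=\pi_{uv}$. By Lemma~\ref{lem:prefix} (2), we have $\pi(a')=\pi(a)\,c$ for a nonempty word $c$. Both $\pi(a)\,\pi(m)$ and $\pi(a)\,c\,\pi(m)$ are initial segments of $\pi(w)$, so $\pi(m)$ is an initial segment of $c\,\pi(m)$. These last two words therefore have their first $v$-letter in the same position. This forces $c$ to contain a $v$-letter, so $|a|_v<|a'|_v$. We may now repeat the argument with $v$ in place of $u$. Since $S\setminus\st(u)$ is nonempty and $S$ is connected in $\Gamma\opp$, we reach every vertex of $S$.

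\smallskip
By Step 1 and Lemma~\ref{lem:prefix} (1), we can list the finite set $P$ as $a_0,\ldots,a_n$ so that
\[|a_0|_v<|a_1|_v<\cdots<|a_n|_v\quad\text{for all }v\in S.\]
Write $a_n\sim(s_1,\ldots,s_k)$ with star-words $s_i$. The elements $p_0=1$ and $p_i=s_1\cdots s_i$ are prefixes of $w$. For $0\le j\le n$, define $\beta_j\colon S\to\{0,\ldots,k\}$ by
\[\beta_j(v)=\min\{i:|p_i|_v\ge|a_j|_v\}.\]
Then $\beta_0\le\beta_1\le\cdots\le\beta_n$ pointwise.

\smallskip
\emph{Step 2. We have $\beta_j\neq\beta_{j+1}$ for each $j<n$.}

Suppose $\beta_j=\beta_{j+1}=\beta$. Let $u,v\in S$ be adjacent in $\Gamma\opp$. We have
\[|a_j|_u<|a_{j+1}|_u\le|p_{\beta(u)}|_u,\]
so Lemma~\ref{lem:prefix} (2) gives $|a_j|_v\le|p_{\beta(u)}|_v$. That is, $\beta(v)\le\beta(u)$. By symmetry and connectedness, $\beta$ has a constant value $i$ on $S$. Here $i\ge1$, because $|a_{j+1}|_v>0$ for $v\in S$. Then $|p_{i-1}|_v<|a_{j+1}|_v\le|p_i|_v$ for all $v\in S$. So $S\subseteq\supp(s_i)$, although $S$ lies in no star. This is a contradiction.

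\smallskip
The integers $\sum_{v\in S}\beta_j(v)$ thus increase strictly with $j$, and they lie between $0$ and $k|S|$. Hence $n\le k|S|\le k|V|$.
\end{proof}

\begin{rem}
Projecting to pairs of non-commuting letters is a classical device in the theory of trace monoids; see Cori and Perrin \cite{CP} and the survey \cite{DM}. In that setting Lemma~\ref{lem:prefix} (1) appears in \cite[Section 2.3]{Abbes}, and overlaps of traces were studied by Messner \cite{Messner}. Step 1 is an overlap argument of this familiar kind. Step 2 is what converts it into a bound in terms of star length.
\end{rem}

\begin{lem}\label{lem:staracyl}
Let $t\ge0$ be an integer and let $\stl w\ge2t+7$. Then at most $2|V|(t+1)+1$ elements $g\in\aga$ satisfy $\stl g\le t$ and $\stl{w^{-1}gw}\le t$.
\end{lem}

\begin{proof}
Write $w$ as a reduced product of $\stl w$ star-words. Let $a$ be the product of the first $t+2$ of them, $m$ that of the next three, and $b$ that of the rest. Then $w\sim(a,m,b)$. Since the number of factors is minimal, we have $\stl a=t+2$, $\stl m=3$ and $\stl b\ge t+2$.

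Let $g$ be as in the statement, and put $h=w^{-1}g^{-1}w$. By Lemma~\ref{lem:star} (3), the sequence $(ga,mb)$ is reduced, and hence so is $(ga,m,b)$. Applying the same lemma to $(gam,b)$ and $h$, we obtain
\[w=gwh\sim(ga,m,bh).\]
Since $\stl{ga}\le2t+2$, Lemma~\ref{lem:count} leaves at most $(2t+2)|V|+1$ possibilities for $ga$, and hence for $g$.
\end{proof}

\begin{rem}
That a long middle part survives cancellation is also the starting point of \cite[Lemma 27]{KK2014}. In the language of hyperplanes, Genevois \cite{Genevois} counts the possible images of such a middle part to prove a non-uniform version of acylindricity on contact graphs. Lee and Lee \cite{LL} instead extract a periodic factor of $w$. Here the uniform bound comes from Lemma~\ref{lem:count}.
\end{rem}

It remains to pass from star length to $\gex$, which is done as in \cite{KK2014}.

\begin{thm}\label{thm:acyl}
For every finite graph $\Gamma$, the group $\aga$ acts acylindrically on $\gex$. More precisely, if $r\ge0$ is an integer and $p,q$ are vertices with $d(p,q)\ge D(2r+10)$, then
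\[|\xi(p,q;r)|\le2|V|(r+2)+1.\]
\end{thm}

\begin{proof}
Write $p=u^x$ and $q=v^y$, and put $w=xy^{-1}$ and $t=r+1$. By Lemma~\ref{lem:qi}, we have $d(p,q)=d(u,v^{w^{-1}})\le D(\stl w+1)$, so $\stl w\ge2t+7$. Let $f\in\xi(p,q;r)$ and put $g=xfx^{-1}$, so that $w^{-1}gw=yfy^{-1}$. The same lemma gives
\[\stl g\le d(u,u^g)+1=d(p,p^f)+1\le t,\]
and likewise $\stl{w^{-1}gw}\le d(q,q^f)+1\le t$. The bound now follows from Lemma~\ref{lem:staracyl}.

For arbitrary points $p,q$ and real $r>0$, choose vertices $p',q'$ within distance $1/2$ of $p,q$. Then $d(p',q')\ge d(p,q)-1$ and $\xi(p,q;r)\subseteq\xi(p',q';\lceil r\rceil+1)$. So the action is acylindrical.
\end{proof}

\begin{rem}
For disconnected $\Gamma$, the action is also acylindrical for the ordinary graph metric, with distance $\infty$ between components. The proof of Lemma~\ref{lem:qi} shows that if $u$ and $v^g$ are joined by a path in $\gex$, then $u$ and $v$ lie in one component $\Lambda$ of $\Gamma$ and $g\in A(\Lambda)$. So the components of $\gex$ are the translates of the graphs $\Lambda^e$, and their stabilizers are the conjugates of the free factors $A(\Lambda)$. Two points in the same component are covered by Theorem~\ref{thm:acyl} for $\Lambda$. For points in different components we have $\xi(p,q;r)=\{1\}$, since the two stabilizers intersect trivially in the free product.
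\end{rem}

\begin{thebibliography}{99}

\bibitem{Abbes}
S. Abbes, \emph{Deterministic concurrent systems}, arXiv:2008.07233.

\bibitem{BHS}
J. Behrstock, M. F. Hagen and A. Sisto, \emph{Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups}, Geom. Topol. \textbf{21} (2017), 1731--1804.

\bibitem{CP}
R. Cori and D. Perrin, \emph{Automates et commutations partielles}, RAIRO Inform. Th\'eor. \textbf{19} (1985), 21--32.

\bibitem{DM}
V. Diekert and Y. M\'etivier, \emph{Partial commutation and traces}, Handbook of Formal Languages, Vol. 3, Springer, 1997.

\bibitem{Genevois}
A. Genevois, \emph{Acylindrical hyperbolicity from actions on CAT(0) cube complexes: a few criteria}, New York J. Math. \textbf{25} (2019), 1214--1239.

\bibitem{Green}
E. R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{HM}
S. Hermiller and J. Meier, \emph{Algorithms and geometry for graph products of groups}, J. Algebra \textbf{171} (1995), 230--257.

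\bibitem{KK2013}
S. Kim and T. Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. \textbf{17} (2013), 493--530.

\bibitem{KK2014}
S. Kim and T. Koberda, \emph{The geometry of the curve graph of a right-angled Artin group}, Internat. J. Algebra Comput. \textbf{24} (2014), 121--169; arXiv:1305.4363.

\bibitem{LL}
E.-K. Lee and S.-J. Lee, \emph{Acylindricity of the action of right-angled Artin groups on extension graphs}, arXiv:2212.02708.

\bibitem{Messner}
J. Messner, \emph{Pattern matching in trace monoids}, STACS 97, Lecture Notes in Comput. Sci., Springer, 1997, 571--582.

\bibitem{Servatius}
H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem{Valiunas}
M. Valiunas, \emph{Acylindrical hyperbolicity of groups acting on quasi-median graphs and equations in graph products}, Groups Geom. Dyn. \textbf{15} (2021), 143--195; arXiv:1811.02975.

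\end{thebibliography}

\end{document}
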